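# Divisors on Calabi–Yau 4-folds and the superpotential: when are they exceptional?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Grassi described the divisors that contribute to the superpotential of an elliptic Calabi–Yau 4-fold over a Fano base. She showed that they are exceptional, and speculated that the same holds for every Calabi–Yau 4-fold, in both F-theory and M-theory. We disprove this speculation in both theories, and we prove it under optimal numerical hypotheses.

In F-theory we allow any smooth base. A contributing divisor $D=\pi^*C$ is exceptional unless a weighted count of the rational curves on $C$ carrying non-reduced fibres is at least 2. In particular, it is always exceptional when the Weierstrass model is smooth. In M-theory, a contributing divisor is exceptional unless its Picard number is at least 17. Non-exceptional divisors attain both bounds. They occur with every Kodaira dimension $0,1,2$ in F-theory, and in M-theory they can be big and of general type.

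## §0. Outline

Let $X$ be a smooth Calabi–Yau 4-fold. According to Witten [W], a smooth divisor $D\subset X$ can contribute to the non-perturbative superpotential of M-theory only if $\chi(D):=\chi(\mathcal O_D)=1$. It does contribute if
$$h^1(\mathcal O_D)=h^2(\mathcal O_D)=h^3(\mathcal O_D)=0. \tag{$*$}$$
In F-theory one is given an elliptic fibration $\pi:X\to B$, and $D$ must also be *vertical*, that is, $\pi(D)\ne B$.

For $B$ Fano, Grassi [G, 4.5.1] proved that the contributing divisors $D=\pi^*C$ come from divisorial Mori contractions of $B$. When $X$ is also a general smooth Weierstrass model, she contracted $D$ after a flop [G, 5.1–5.2]. She then speculated that contributing divisors are always exceptional. This expectation was later invoked in work on moduli stabilization [DDF].

Conjecture 6.7 of [G] asks for a birational model on which $D$ becomes nef. It follows today from the existence of log minimal models in dimension 4 [Sh], [B1]. To be exceptional, however, $D$ must become *zero* on that model, and neither the minimal model program nor abundance decides whether it does. This is the question we answer. Our counterexamples all satisfy the sufficient condition $(*)$, while our positive results use only $\chi(D)\ge1$.

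In §1 we collect formulas and attach to $C$ a number $\delta(C)\geq 0$. It counts, with Kodaira's weights, certain rational curves over which the fibres are non-reduced. In §2 we construct the contractions, by standard applications of the minimal model program.

In §3 we replace the Fano base by an arbitrary smooth one. We prove that **$D=\pi^*C$ is exceptional if $\delta(C)<2\chi(D)$**, and that the contraction preserves the elliptic fibration. When $\delta(C)=0$ we also classify the surfaces $C$. If $-K_B$ is nef, for instance if the Weierstrass model is smooth, the contraction exists for singular $C$ and $D$ as well.

In §4 we show that **the speculation fails in F-theory**, already for equidimensional fibrations and for toric bases. There are counterexamples with $\delta(C)=2$, so the bound of §3 is sharp.

In §5 we turn to M-theory and prove that **a smooth divisor with Picard number $\rho(D)\le16\chi(D)$ is exceptional**. For this we sharpen an estimate of Cascini and Zhang [CZ] on terminal singularities.

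In §6 we give a counterexample with $\rho(D)=17$ and $h^{1,1}(X)=2$; both numbers are the smallest possible. We also construct **a contributing divisor that is big and of general type**. The examples are tabulated in §7.

## §1. Definitions and formulas

All varieties are complex and projective. A *Calabi–Yau 4-fold* is a smooth connected $X$ with $K_X\sim0$ and $h^i(\mathcal O_X)=0$ for $0<i<4$. It is *elliptic* if it is given with an elliptic fibration $\pi:X\to B$ with a section, where $B$ is smooth. Its Weierstrass model is denoted by $W$. A divisor called $C$ or $D$ is understood to be connected whenever it is said to be smooth.

**Definition 1.0.** A birational map $V\dashrightarrow\bar V$ of normal varieties *contracts exactly* a divisor $G$ if it identifies $V\setminus G$ with an open subset of $\bar V$ whose complement has codimension at least 2. A divisor $D\subset X$ is *exceptional* if some map $X\dashrightarrow\bar X$ contracts exactly $D$, where $\bar X$ has canonical singularities and $K_{\bar X}\sim0$.

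**Observation 1.1.** *Suppose that $D$ is prime and $h^0(X,mD)\ge2$ for some $m>0$. Then $D$ is not contracted by any birational map $X\dashrightarrow\bar X$ to a normal variety whose inverse contracts no divisor. In particular, $D$ is not exceptional.*

Indeed, a non-constant function with poles only along $D$ would become regular on $\bar X$.

The next lemma is [G, 1.4–1.5] without the smoothness assumption.

**Lemma 1.2.** *Let $C\subset B$ be a prime divisor and put $D=\pi^*C$, $L=-K_B|_C$ and $M=C|_C$. Then*
$$h^i(\mathcal O_D)=h^i(\mathcal O_C)+h^{i-1}(C,-L)=h^i(\mathcal O_C)+h^{3-i}(C,M),\tag{1.2.1}$$
$$\chi(D)=\tfrac12K_B\cdot C^2=-\tfrac12L\cdot M.\tag{1.2.2}$$
*Moreover $M=K_C+L$ and $K_D=\pi^*M$.*

*Proof.* The last two formulas are adjunction. Since $\omega_X=\mathcal O_X$, Kollár's theorems [K] give $R\pi_*\mathcal O_X\cong\mathcal O_B\oplus\omega_B[-1]$. As $\mathcal O_D=L\pi^*\mathcal O_C$, the projection formula and Serre duality on $C$ give (1.2.1). Hence $\chi(D)=2\chi(\mathcal O_B)-\chi(\mathcal O_B(C))-\chi(\mathcal O_B(-C))$, and Riemann–Roch gives (1.2.2). ∎

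Assume now that $C$ and $D$ are smooth. Then $D\to C$ is an elliptic fibration with a section, and $\omega_{D/C}=\pi^*L$. To a curve $\Gamma\subset C$ we attach a weight according to the Kodaira type of $D\to C$ along $\Gamma$:

| type | $I_b\ (b\ge0)$ | $II$ | $III$ | $IV$ | $I_b^*$ | $IV^*$ | $III^*$ | $II^*$ |
|---|---|---|---|---|---|---|---|---|
| $c_\Gamma$ | $0$ | $1/6$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ | $3/4$ | $5/6$ |

Kodaira's canonical bundle formula (see [F]), applied outside a finite subset of $C$, gives
$$L\sim_{\mathbb Q}\tfrac1{12}J+\sum c_\Gamma\Gamma. \tag{1.2.3}$$
Here $J$ is the polar divisor of the $j$-invariant. It is zero or moves in a pencil without fixed components, so it is nef.

**Definition 1.3.** We put $\delta(C)=\sum c_\Gamma$, where $\Gamma$ runs over the smooth rational curves in $C$ with $K_B\cdot\Gamma>0$ and $c_\Gamma\ge\frac12$.

Thus $\delta(C)=0$ if $-K_B$ is nef, or if no starred type occurs.

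**Lemma 1.4.** *If $W$ is smooth, then $-K_B$ is nef.*

*Proof.* Write $W$ as $y^2=x^3+fx+g$, with $f\in H^0(-4K_B)$ and $g\in H^0(-6K_B)$. Since $W$ is smooth, $dg\neq0$ wherever $f=g=0$.

Suppose that $K_B\cdot\Gamma>0$ for an irreducible curve $\Gamma$. Then $f$ and $g$ vanish on $\Gamma$, so $\{g=0\}$ is a divisor that is smooth along $\Gamma$. Let $G$ be its component through $\Gamma$. Near $\Gamma$ we have $K_G=-5K_B|_G$, hence
$$(\Gamma^2)_G=2p_a(\Gamma)-2+5K_B\cdot\Gamma>0.$$
So $\Gamma$ is nef on a resolution of $G$. As $-4K_B\cdot\Gamma<0$, the section $f$ vanishes on all of $G$.

It follows that $\{g=0\}$ is smooth along $G$. Thus $G$ is a smooth surface whose canonical class $-5K_B|_G$ is not nef. Such a surface contains an extremal curve of canonical degree $-1$, $-2$ or $-3$, and none of these is divisible by 5. ∎

## §2. Minimal models and contractions

Call a prime divisor $G$ on a smooth variety *negatively covered* if a dense subset of $G$ is covered by irreducible curves $\ell$ whose classes lie on one ray and satisfy $G\cdot\ell<0$.

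**Lemma 2.1.** *Let $V$ be smooth, and let $(V,\Delta)$ be a klt pair with $K_V+\Delta\sim_{\mathbb Q}0$. If $G\subset V$ is negatively covered, then some map $V\dashrightarrow\bar V$ contracts exactly $G$, with $\bar V$ klt and $\mathbb Q$-factorial.*

*Proof.* Choose an effective ample $\mathbb Q$-divisor $A$ so small that $(G+A)\cdot\ell<0$. The stable base locus of $G+A$ is then exactly $G$.

For small rational $\eta>0$, the pair $(V,\Delta+\eta(G+A))$ is klt with big boundary. By [BCHM, 1.4.2 and 3.9.2], its minimal model program with scaling ends with a model on which $G+A$ is semiample. Each step contracts only curves in the stable base locus, so $V\setminus G$ is never modified. The steps extract no divisors and preserve the sections of divisible multiples of $G+A$. So $G$ would remain a fixed component if it were not contracted. ∎

**Corollary 2.2.** *A smooth uniruled divisor $D$ on a Calabi–Yau 4-fold is exceptional.*

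*Proof.* The deformations of a free rational curve $\ell\subset D$ cover a dense subset, and $D\cdot\ell=K_D\cdot\ell<0$. Apply 2.1 with $\Delta=0$. The resulting variety is klt with trivial canonical class, hence canonical. ∎

The following statement takes the place of the explicit flops in [G, §5].

**Proposition 2.3 (the transition).** *Let $\pi:X\to B$ be an elliptic Calabi–Yau 4-fold and let $C\subset B$ be negatively covered. There is a commutative diagram*
$$\begin{array}{ccc}X&\dashrightarrow&\bar X\\ \downarrow&&\downarrow\\ B&\dashrightarrow&\bar B\end{array}$$
*whose horizontal maps contract exactly $\pi^*C$ and $C$. The map $\bar X\to\bar B$ is a morphism, $\bar X$ has canonical singularities, and $K_{\bar X}\sim0$.*

*Proof.* By [A, Theorem 0.2] there is a klt pair $(B,\Delta)$ with $K_B+\Delta\sim_{\mathbb Q}0$. So 2.1 provides $\bar B$.

Put $U=B\setminus C$, and resolve $X\dashrightarrow\bar B$ by a map $\nu:\tilde X\to X$ that is an isomorphism over $\pi^{-1}(U)$. For small rational $\eta>0$, the pair $(\tilde X,\eta\nu^*\pi^*C)$ is klt and
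$$K_{\tilde X}+\eta\nu^*\pi^*C\sim_{\mathbb Q}F\ge0,\qquad \operatorname{Supp}F=\tilde X\setminus\pi^{-1}(U).$$
Since $\pi^{-1}(U)\to U$ is proper, $F$ maps into $\bar B\setminus U$, which has codimension at least 2. Thus $F$ is very exceptional over $\bar B$ in the sense of [B2].

By [B2, Theorem 1.8], the minimal model program of such a pair over $\bar B$, with scaling of an ample divisor, ends with a model $\bar X$ on which $F$ is zero. It contracts only curves in the transforms of $F$. So $\pi^{-1}(U)$ is an open subset of $\bar X$ whose complement contains no divisor. Hence $K_{\bar X}\sim0$, and $\bar X$, being klt, is canonical. ∎

## §3. The criterion in F-theory

Let $\pi:X\to B$ be any elliptic Calabi–Yau 4-fold.

Suppose first that $C$ and $D=\pi^*C$ are smooth. Starting from $C$, successively contract $(-1)$-curves on which $L$ has degree zero, until none is left. This gives $\sigma:C\to C_0$ with $L=\sigma^*L_0$. Put $M_0=K_{C_0}+L_0=\sigma_*M$. By (1.2.2) and (1.2.3),
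$$L_0\cdot M_0=-2\chi(D),\qquad L_0\sim_{\mathbb Q}\tfrac1{12}J_0+\sum c_\Gamma\Gamma. \tag{3.0}$$
Here $J_0=\sigma_*J$ is nef, and a curve on $C_0$ has the weight of its strict transform.

**Lemma 3.1.** *Let $\Gamma\subset C_0$ be an irreducible curve with $\Gamma^2<0$ and $M_0\cdot\Gamma<0$. Then $M_0\cdot\Gamma=-1$, and the strict transform of $\Gamma$ is one of the curves counted in $\delta(C)$.*

*Proof.* Put $n=-\Gamma^2$. By (3.0) we have $L_0\cdot\Gamma\ge-c_\Gamma n$, so
$$0>M_0\cdot\Gamma=2p_a(\Gamma)-2+n+L_0\cdot\Gamma\ge2p_a(\Gamma)-2+(1-c_\Gamma)n.$$
Since $c_\Gamma<1$, this forces
$$p_a(\Gamma)=0,\qquad M_0\cdot\Gamma=-1,\qquad L_0\cdot\Gamma=1-n,\qquad(1-c_\Gamma)n\le1.$$
The construction of $C_0$ excludes $n=1$. Hence $c_\Gamma\ge\frac12$, and $K_B$ has degree $n-1>0$ on the strict transform. ∎

**Theorem 3.2.** *Let $C\subset B$ be a prime divisor such that $D=\pi^*C$ has $\chi(D)\ge1$. Assume one of the following:*

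*(3.2.1) $C$ and $D$ are smooth and $\delta(C)<2\chi(D)$;*

*(3.2.2) $-K_B$ is nef.*

*Then $D$ is exceptional, and it is contracted by a transition as in 2.3.*

*Proof.* It suffices to show that $C$ is negatively covered.

Assume (3.2.1), and suppose that $M$ is pseudoeffective. Then so is $M_0$. Hence $J_0\cdot M_0\ge0$, and every irreducible curve on which $M_0$ is negative has negative square. By (3.0) and 3.1,
$$-2\chi(D)=\tfrac1{12}J_0\cdot M_0+\sum c_\Gamma\,M_0\cdot\Gamma\ \ge\ -\delta(C),$$
contrary to the hypothesis. So $M$ is not pseudoeffective, and $M\cdot h<0$ for some very ample divisor $h$ on $C$. The smooth members of $|h|$ are the required curves.

Assume (3.2.2). By (1.2.2) we have $(-K_B)\cdot C^2<0$. Since $-K_B$ is a limit of ample classes, $H\cdot C^2<0$ for some very ample $H$ on $B$. The sections of $C$ by general members of $|H|$ are the required curves. ∎

As $c_\Gamma\le\frac56$, the inequality in (3.2.1) holds whenever at most two curves are counted in $\delta(C)$.

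**Theorem 3.3.** *Let $C$ and $D=\pi^*C$ be smooth, with $\chi(D)\ge1$ and $\delta(C)=0$. Then one of the following holds:*

*(3.3.1) $C_0=\mathbb P^2$, and $L_0=\mathcal O(1)$ or $\mathcal O(2)$;*

*(3.3.2) $C_0$ is a $\mathbb P^1$-bundle over $\mathbb P^1$, and $L_0$ has degree 1 on the fibres;*

*(3.3.3) $C_0$ is a $\mathbb P^1$-bundle over a curve of genus $g$, and $L_0$ is the pull-back of a line bundle of degree $\chi(D)$.*

*In the first two cases $D$ satisfies $(*)$. In the third, $(h^1,h^2,h^3)(\mathcal O_D)=(g,\ g+\chi(D)-1,\ 0)$.*

*Proof.* By (3.0), $M_0$ is not nef. Choose an extremal ray $R$ of $\overline{\operatorname{NE}}(C_0)$ with $M_0\cdot R<0$. By 3.1, $R$ is not spanned by an irreducible curve of negative square. Hence every effective divisor is non-negative on $R$. In particular $L_0\cdot R\ge0$, and so $K_{C_0}\cdot R<0$.

The contraction of $R$ is not birational. So either $C_0=\mathbb P^2$, or $C_0$ is a $\mathbb P^1$-bundle whose fibre $F$ spans $R$. In the first case (3.0) gives (3.3.1). In the second, $L_0\cdot F\in\{0,1\}$.

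If $L_0\cdot F=1$, then $-L_0$ has no cohomology. Thus $\chi(D)=\chi(\mathcal O_C)$, and the base curve is rational. If $L_0\cdot F=0$, then $L_0$ is a pull-back, and its degree is $\chi(D)$ by (3.0). The cohomology of $\mathcal O_D$ is given in all cases by (1.2.1). ∎

If $B$ is Fano, then $L$ is ample. So $C=C_0$ and (3.3.3) does not occur, and we recover the surfaces of [G, 4.5.1].

**Corollary 3.4.**

*(3.4.1) If $X=W$, then every vertical prime divisor with $\chi(D)\ge1$, smooth or not, is exceptional.*

*(3.4.2) If $\pi$ is equidimensional, then a smooth vertical divisor with $\chi(D)\geq1$ that is not exceptional has the form $\pi^*C$, with $C$ smooth and $\delta(C)\ge2\chi(D)$.*

*Proof.* The fibres of $W$ are integral, so its vertical prime divisors are pull-backs. Thus (3.4.1) follows from 1.4 and (3.2.2).

For (3.4.2), put $C=\pi(D)$. If the general fibre over $C$ is singular, its components are rational curves. Then $D$ is uniruled, hence exceptional by 2.2. Otherwise $D=\pi^*C$, and $C$ is smooth because the section makes it a retract of $D$. Now apply 3.2. ∎

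## §4. Examples (the criterion is sharp)

Let $S$ be a smooth rational surface, and let $M$ be a line bundle with $H^i(S,M)=0$ for all $i$. Let
$$p:B=\mathbb P(\mathcal O_S\oplus M)\to S,$$
with tautological class $\xi$, so that $p_*\mathcal O(\xi)=\mathcal O_S\oplus M$. The fibre coordinates are $t\in H^0(\xi)$ and $w\in H^0(\xi-p^*M)$. The section $C=\{t=0\}\cong S$ has normal bundle $M$, and
$$-K_B=2C-p^*(K_S+M).$$
Over $B$ we use isotrivial fibrations of Borcea–Voisin type.

**Proposition 4.1.** *Let $R=\{s=0\}\subset B$ be a smooth divisor transversal to $C$, with $mR\sim-6K_B$ for $m=3$ or $4$. Then the Weierstrass model $y^2=x^3+s^m$ has a resolution $X$ that is an equidimensional elliptic Calabi–Yau 4-fold over $B$. The divisor $D=\pi^*C$ is smooth, satisfies $(*)$, and has Kodaira dimension $\kappa(D)=\kappa(S,M)$. If $\kappa(S,M)\ge0$, then $D$ is not exceptional.*

*Proof.* Away from $R$ the Weierstrass model $W$ is smooth over $B$. Near a point of $R$ choose analytic coordinates $(s,z_1,z_2)$, with $C=\{z_1=0\}$ if the point lies on $C$. There $W$ is the product of the $(z_1,z_2)$-polydisc with the elliptic surface $y^2=x^3+s^m$. This surface has one singular point, of type $D_4$ if $m=3$ and $E_6$ if $m=4$.

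Repeatedly blowing up the reduced singular locus of $W$ induces the minimal resolution on the surface factor. It therefore gives a projective crepant resolution $X$, with fibres of type $I_0^*$ or $IV^*$ along $R$. The local products show that $\pi$ is equidimensional and that $D$ is smooth. The zero section is not affected.

We have $K_X\sim0$. By [K], $h^i(\mathcal O_X)=h^i(\mathcal O_B)+h^{i-1}(\omega_B)$, which vanishes for $0<i<4$ because $B$ is rational. Lemma 1.2 gives $(*)$ and $K_D=\pi^*M$.

Finally, if $0\ne r\in H^0(kM)$ with $k>0$, then $t^k$ and $rw^k$ are independent sections of $kC$. So 1.1 applies. ∎

For $k=2,3$, let $S_k$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at the $k^2$ points where $k$ horizontal lines meet $k$ vertical lines. Write $e$ for the sum of the exceptional curves. The strict transforms $\Gamma_1,\dots,\Gamma_{2k}$ of the lines are disjoint $(-k)$-curves, and
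$$\textstyle\sum\Gamma_i\sim(k,k)-2e.$$
Evaluation at the $k^2$ points is an isomorphism on forms of bidegree $(k-1,k-1)$. Hence
$$M_k=(k-1,k-1)-e$$
has no cohomology. The system $|(k,k)-e|$ is base point free, since the points are cut out by two forms of bidegrees $(k,0)$ and $(0,k)$. It has degree zero on each $\Gamma_i$.

**Example/Theorem 4.2.** *There is an equidimensional elliptic Calabi–Yau 4-fold over a smooth toric 3-fold with a smooth divisor $D=\pi^*C$ that satisfies $(*)$, has $\delta(C)=2$ and $\kappa(D)=0$, and is not exceptional.*

*Proof.* Take $S=S_2$ and $M=M_2$. Then $S$ and $B$ are toric. We have $2M\sim\sum\Gamma_i$, so $\kappa(S,M)=0$. Let $\gamma\in H^0(2M)$ be an equation of $\sum\Gamma_i$.

Here $-K_S=(2,2)-e$ and $-2(K_S+M)=(2,2)$. Choose general sections $a\in H^0(-2K_S)$ and $b\in H^0(\mathcal O(2,2))$, and put
$$s=b\,t^4+a\gamma\,w^4\in H^0(-2K_B).$$
By Bertini's theorem, $R=\{s=0\}$ is smooth away from $C$. The curve $R\cap C=\{a\gamma=0\}$ is smooth, because $\{a=0\}$ is smooth and misses the $\Gamma_i$. So $R$ is smooth along $C$ and transversal to it. Apply 4.1 with $m=3$.

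The curves counted in $\delta(C)$ are the four $\Gamma_i$, which have $K_B\cdot\Gamma_i=1$ and weight $\frac12$. ∎

A divisor $\pi^*C$ as above is elliptically fibred, so its Kodaira dimension is at most 2. Every non-negative value allowed by this occurs.

**Example/Theorem 4.3.** *For each $\kappa\in\{0,1,2\}$ there is an equidimensional elliptic Calabi–Yau 4-fold with a smooth divisor $D=\pi^*C$ that satisfies $(*)$, has Kodaira dimension $\kappa$, and is not exceptional. For $\kappa=0,1$, exactly three curves are counted in $\delta(C)$, and $\delta(C)=2$.*

*Proof.* We look for a rational surface $S$ such that $M=-K_S$ has no cohomology and $|3M|$ has a smooth, possibly disconnected, member $\{r=0\}$. Given such a surface, $-K_B=2C$, and
$$R=\{t^3+rw^3=0\}\in|3C|$$
is smooth and transversal to $C$. So 4.1 applies with $m=4$. It remains to realize each value of $\kappa(S,-K_S)$.

*The case $\kappa=2$.* Take $S=S_3$, for which $-K_S=M_3$. (This surface resolves a del Pezzo surface with six points $\frac13(1,1)$; compare [CoH].) We have
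$$-3K_S\sim\textstyle\sum\Gamma_i+A,\qquad A=(3,3)-e.$$
A general member of $|A|$ is smooth and misses the $\Gamma_i$. Since $A$ is nef and $A^2=9$, the divisor $-K_S$ is big.

*The cases $\kappa=0,1$.* Start with a rational elliptic surface with a section and a fibre $F_0$ of type $IV$, for instance the one given by $y^2=x^3+z^2(z^4+1)$. Perform a logarithmic transformation of order $n=3-\kappa$ at a smooth fibre [BHPV, V.13]. The new surface $S'$ has one multiple fibre $nE$, with $E$ smooth. It has $\chi(\mathcal O_{S'})=1$ and $K_{S'}\sim-E$. Hence $q=P_2=0$, and $S'$ is rational; it is a Halphen surface of index $n$.

Let $S$ be the blow-up of $S'$ at the triple point of $F_0$. The only member of $|-K_{S'}|$ is $E$, which misses that point, so $h^0(-K_S)=0$. Also $h^2(-K_S)=h^0(2K_S)=0$ and $\chi(-K_S)=K_S^2+1=0$. Thus $-K_S$ has no cohomology.

The components of $F_0$ become disjoint $(-3)$-curves $\Gamma_1,\Gamma_2,\Gamma_3$. From $F_0\sim nE$ we get
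$$-3K_S\sim\kappa E+\Gamma_1+\Gamma_2+\Gamma_3.$$
This divisor is smooth and has Iitaka dimension $\kappa$. The curves counted in $\delta(C)$ are the three $\Gamma_i$, which have $K_B\cdot\Gamma_i=2$ and weight $\frac23$. ∎

## §5. M-theory I: *a bound on the Picard number*

By 2.2, a smooth divisor that is not exceptional is not uniruled. We now bound the Picard number of such a 3-fold from below.

Let $Z$ be a terminal 3-fold. Its *basket* [R] is a collection of pairs $(b,r)$ with $0<b\le r/2$, standing for quotient singularities $\frac1r(1,-1,b)$. Put
$$\Theta(Z)=\sum(r-1),$$
where the sum runs over the basket.

Following Chen and Hacon [CH], a *$w$-morphism* is an extremal divisorial contraction with discrepancy $1/n$ to a point of index $n>1$. The *depth* of a point is the least number of successive $w$-morphisms needed to make the variety Gorenstein over it. We write $\operatorname{dep}(Z)$ for the sum of the depths of all points. We use the following facts.

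(5.0.1) Flips and divisorial contractions to curves do not increase the depth. A divisorial contraction to a point increases it by at most 1 [CH, 2.15, 3.8, 3.9].

(5.0.2) At a point of type $cA/n$, cyclic quotients included, $\Theta\le\operatorname{dep}$ [CH, 2.13]. Every other non-Gorenstein terminal point has index $n\le4$, and its basket consists of pairs $(1,r)$ with $r\le n$ [CH, §2.1].

(5.0.3) Reid's formulas [R, §10] give
$$24\chi(\mathcal O_Z)=-K_Z\cdot c_2(Z)+\sum\Big(r-\frac1r\Big)$$
and, together with Serre duality,
$$e_j(Z):=\chi(-(j-1)K_Z)-\chi(-jK_Z)=\frac{j^2}2K_Z^3-2\chi(\mathcal O_Z)+\sum\phi_j(b,r)\qquad(j\ge1).$$
Here $\phi_j(b,r)=\overline{jb}\,(r-\overline{jb})/2r$, and the bar denotes the residue modulo $r$.

Cascini and Zhang proved that $\sum r\le2\operatorname{dep}(Z)$, and used (5.0.1) to bound the basket of a minimal model by a Picard number [CZ, §3]. We follow their strategy. To reach the optimal constant we extend the inequality of (5.0.2) to all terminal points.

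**Lemma 5.1.** $\Theta(Z)\le\operatorname{dep}(Z)$.

*Proof.* We use induction on the depth. If all non-Gorenstein points are of type $cA/n$, apply (5.0.2). Otherwise choose a non-Gorenstein point $P$ of another type, with index $n\in\{2,3,4\}$. Choose a $w$-morphism $f:Y\to Z$ over $P$ with $\operatorname{dep}(Y)=\operatorname{dep}(Z)-1$, and write $K_Y=f^*K_Z+\frac1nE$. It suffices to prove $\Theta(Y)\ge\Theta(Z)-1$.

Let $0\le j\le n$. Since $-K_Y$ is $f$-ample, Kawamata–Viehweg vanishing gives $R^if_*\mathcal O_Y(-jK_Y)=0$ for $i>0$. Consider a local section of $-jK_Z$ with divisor $G$. As a rational section of $-jK_Y$, it has the integral divisor $f^*G-\frac jnE$.

If $j<n$, the coefficient of $E$ is an integer greater than $-1$, so this divisor is effective. If $j=n$, then $G$ is Cartier at $P$, and the divisor is effective exactly when $P\in G$. Thus $f_*\mathcal O_Y(-jK_Y)$ equals $\mathcal O_Z(-jK_Z)$ for $j<n$, and has colength 1 in it for $j=n$. Therefore
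$$e_j(Y)=e_j(Z)\quad(1\le j<n),\qquad e_n(Y)=e_n(Z)+1. \tag{5.1.1}$$

We eliminate $K^3$, as in the basket calculus of [CC]. Put $\psi_j=j^2\phi_1-\phi_j$. By (5.0.3),
$$\sum\psi_j(b,r)=j^2e_1-e_j+2(j^2-1)\chi(\mathcal O).$$
By (5.1.1), passing from $Z$ to $Y$ leaves this sum unchanged for $j<n$, and lowers it by 1 for $j=n$.

A direct computation with $b\le r/2$ gives
$$\psi_2=b,\qquad\psi_3-\psi_2=\min(2b,\,r-b),\qquad\psi_4-3\psi_2=\min(3b,\,r-b).$$
Hence the sum over the basket of
$$\lambda(b,r)=\min\big((n-1)b,\ r-b\big)$$
drops by exactly 1 from $Z$ to $Y$. Now $\lambda\le r-1$ for every pair, with equality for the pairs in the basket of $P$, by (5.0.2). The baskets away from $P$ agree. So $\Theta(Y)\ge\Theta(Z)-1$. ∎

**Theorem 5.2.** *A smooth projective 3-fold $D$ that is not uniruled satisfies*
$$\rho(D)\ge16\chi(\mathcal O_D)+1.$$
*Consequently, a smooth divisor on a Calabi–Yau 4-fold with $\rho(D)\le16\chi(D)$ is exceptional.*

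*Proof.* Let $Z$ be a minimal model of $D$, obtained by the minimal model program. The number of divisorial contractions is $\rho(D)-\rho(Z)$. So (5.0.1) gives $\operatorname{dep}(Z)\le\rho(D)-1$. Miyaoka's theorem [Mi] gives $K_Z\cdot c_2(Z)\ge0$. By (5.0.3) and 5.1,
$$24\chi(\mathcal O_D)\le\sum(r-1)\Big(1+\frac1r\Big)\le\frac32\,\Theta(Z)\le\frac32\big(\rho(D)-1\big).$$
The second assertion follows from 2.2. ∎

## §6. M-theory II: *the two extreme examples*

No smooth divisor contributes when $h^{1,1}(X)=1$ (compare [DDF]). Indeed, $K_D$ is then ample, and $24\chi(D)=-K_D\cdot c_2(D)\le0$. Together with 5.2, this shows that both numbers in the next statement are minimal.

**Example/Theorem 6.1.** *There is a Calabi–Yau 4-fold $X$ with $h^{1,1}(X)=2$ containing a smooth divisor $D$ that satisfies $(*)$, has $\rho(D)=17$, and is not exceptional.*

*Proof.* Let $T$ be the toric $\mathbb P(1^6,2)$-bundle over $\mathbb P^2_y$ with the following Cox coordinates and bidegrees:

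| $x_0,\dots,x_4$ | $t$ | $v$ | $y_0,y_1,y_2$ |
|---|---|---|---|
| $(1,0)$ | $(1,-1)$ | $(2,-2)$ | $(0,1)$ |

It has dimension 8, and its singular locus is the plane $\{x=t=0\}$. The class $A=(2,0)$ satisfies $-K_T=4A$. It is Cartier and base point free, with sections spanned by the monomials $x_ix_j$, $tx_iy_j$, $t^2y_iy_j$ and $vy_iy_j$.

Off $\{t=v=0\}$ these sections determine $[y]$, and $A$ is ample on the fibres over $\mathbb P^2$. So $A$ defines a birational morphism $T\to\bar T$ to a normal variety, which only contracts $\{t=v=0\}=\mathbb P^4\times\mathbb P^2$ to $\mathbb P^4$.

Let $X$ be the intersection of four general members of $|A|$. It misses the singular plane, so it is smooth with $K_X\sim0$. Kawamata–Viehweg vanishing gives $H^i(T,-kA)=0$ for $i<8$ and $k>0$. The Koszul complex then gives $H^i(\mathcal O_X)=H^i(\mathcal O_T)$ for $i<4$. Thus $X$ is a Calabi–Yau 4-fold.

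The map from $X$ to its image $\bar X\subset\bar T$ contracts only the 16 planes $X\cap\{t=v=0\}$. By [RS, Theorem 1], the class group of a normal variety of dimension at least 4 is unchanged on passing to a general member of an ample base point free system. Applying this four times gives
$$\operatorname{Pic}X=\operatorname{Cl}\bar X=\operatorname{Cl}\bar T=\mathbb Z^2.$$

The divisor $D=X\cap\{t=0\}$ is smooth by Bertini's theorem. Its equations are
$$Q_i(x)+v\,q_i(y)=0,\qquad i=1,\dots,4,$$
with general quadrics $Q_i$ and $q_i$. Consider the smooth Calabi–Yau 3-fold
$$Z=\{Q_i(x)+q_i(z)=0,\ i=1,\dots,4\}\subset\mathbb P^7.$$
The involution $\iota:z\mapsto-z$ fixes exactly the 16 points with $z=0$. (Involutions of this kind are studied in [L].) The substitutions $z=wy$ and $v=w^2$ identify $D$ with the quotient by $\iota$ of the blow-up of $Z$ at these points.

At a fixed point $\iota$ acts by $-1$ on the tangent space, so it changes the sign of the holomorphic 3-form. Hence $H^i(\mathcal O_D)=H^i(\mathcal O_Z)^\iota=0$ for $i>0$, and $\rho(D)=b_2(D)=1+16$.

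Finally, $t^2$ and $v$ are sections of $2D$. They are independent, because $v$ vanishes on $D$ only along the 16 planes. So 1.1 applies. ∎

In this example $2K_D$ is the sum of 16 contractible planes, so $\kappa(D)=0$. The last example is as far from exceptional as possible.

**Example/Theorem 6.2.** *There is a Calabi–Yau 4-fold $X$ containing a smooth divisor $D$ that satisfies $(*)$, is big on $X$, and is a 3-fold of general type.*

*Proof.* Let $H$ and $h$ be the hyperplane classes of $\mathbb P^3_x\times\mathbb P^2_y$, and put
$$P=\mathbb P\big(\mathcal O(H+h)\oplus\mathcal O(3H)\oplus\mathcal O(2h)\big).$$
Its tautological class $\xi$ is base point free, $\xi+H+h$ is ample, and $K_P=-3\xi$. The fibre coordinates $t,u,v$ define divisors
$$P_0\sim\xi-H-h,\qquad U\sim\xi-3H,\qquad V\sim\xi-2h,$$
which satisfy
$$11P_0\sim4U+6V+(\xi+H+h). \tag{6.2.1}$$
Thus $P_0$ is big on $P$, and so is its restriction to $P_0$. The same then holds for $\xi\sim P_0+H+h$.

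Let $X\subset P$ be the intersection of three general members of $|\xi|$:
$$t\,b_i(x,y)+u\,c_i(x)+v\,q_i(y)=0,\qquad i=1,2,3.$$
Here the $b_i$ are bilinear, the $c_i$ are cubic and the $q_i$ are quadratic. Put $D=X\cap P_0$. Both $X$ and $D$ are smooth by Bertini's theorem, and $K_X\sim0$.

We apply Kawamata–Viehweg vanishing to the Koszul complexes on the 7-fold $P$ and the 6-fold $P_0$. This gives $H^i(\mathcal O_X)=H^i(\mathcal O_P)$ for $i<4$, and $H^i(\mathcal O_D)=H^i(\mathcal O_{P_0})$ for $i<3$. It also gives
$$h^3(\mathcal O_D)\le h^6(P_0,-3\xi)=h^0(P_0,\xi-H-h).$$
As $P_0=\mathbb P(\mathcal O(3H)\oplus\mathcal O(2h))$, the last number equals $h^0(2H-h)+h^0(h-H)$, computed on $\mathbb P^3\times\mathbb P^2$. Both terms vanish. So $X$ is a Calabi–Yau 4-fold, and $D$ is connected and satisfies $(*)$.

The intersection $D\cap U$ is empty, since three general conics have no common point. The intersection $D\cap V$ consists of 27 planes, one over each common zero of the $c_i$. Thus $D$ lies in neither $U$ nor $V$. Restricting (6.2.1) to $X$ and to $D$ shows that $D$ and $K_D=D|_D$ are big. ∎

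Contracting the 27 planes of $D$ gives the known canonical 3-fold $X_{6,6,6}\subset\mathbb P(2,2,2,2,3,3,3)$ with $p_g=0$ (cf. [IF]). What 6.2 adds is an embedding of its resolution in a smooth Calabi–Yau 4-fold.

## §7. Table of the examples

In every row $X$ is smooth, and $D$ is smooth, satisfies $(*)$ and is not exceptional. In the first four rows $D$ is vertical, so it contributes in both theories.

| Example | Construction | Singular fibres | $\kappa(D)$ | Remarks |
|---|---|---|---|---|
| 4.2 | $C=S_2$ | $I_0^*$ | 0 | $B$ toric, $\delta(C)=2$ |
| 4.3 | Halphen surface of index 3 | $IV^*$ | 0 | three curves, $\delta(C)=2$ |
| 4.3 | Halphen surface of index 2 | $IV^*$ | 1 | three curves, $\delta(C)=2$ |
| 4.3 | $C=S_3$ | $IV^*$ | 2 | normal bundle of $C$ big |
| 6.1 | four equations in $T$ | – | 0 | $\rho(D)=17$, $h^{1,1}(X)=2$ |
| 6.2 | three equations in $P$ | – | 3 | $D$ big |
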